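# Total Variation Approximation of the Steady State of Heterogeneous Mean-Field Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steady-state results for fully heterogeneous mean-field models approximate expectations of smooth functions of a few occupancies. This paper approximates the joint stationary distribution of all $M$ agents, in total variation and to every order. Although the chain need not be reversible, its stationary distribution is within $O(M^{-1/2})$ of a pairwise Gibbs measure whose couplings come from the Lyapunov equation of the linearized dynamics. For every $k$, an explicit recursion gives a Gibbs measure with interactions among at most $k+1$ agents and error $O(M^{-k/2})$. This rate is optimal. Apart from smoothness, the assumptions concern only the equilibrium. Without global attraction, the result describes the stationary or quasi-stationary distribution conditioned on the basin of any linearly stable equilibrium, however small the probability of that basin. We also determine the asymptotic total variation distance and relative entropy between the steady state and its mean-field product approximation. The assumptions are verified for heterogeneous power-of-$d$ load balancing with any finite buffer and for heterogeneous SIS epidemics.

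### The Role of Generative AI (GenAI)

The text and proofs were produced by an AI model and have not been independently refereed.

## 1 Introduction

Mean-field theory replaces a Markov chain of $M$ interacting agents, each with $n$ states, by an ordinary differential equation. Kurtz [1] justified this over finite time intervals. In steady state, Ying [2] bounded the mean-square error by $O(1/M)$, Gast and Van Houdt [3] identified the $1/M$ correction, and Gast, Bortolussi, and Tribastone [4] obtained the next term. For agents that are all different, Allmeier and Gast [5] proved finite-time refinements of individual marginals. Ying obtained a steady-state error bound [6] and then the leading bias and covariance of weighted occupancies [7].

These results leave the stationary distribution $\pi$ itself undetermined. For fixed-dimensional population processes, Barbour, Luczak, and Xia [8] gave a discrete normal approximation with total variation error $O(M^{-1/2}\log M)$. A fully heterogeneous system has no fixed-dimensional description, so the corresponding problem concerns all $n^M$ stationary probabilities. The natural candidate is the product measure $\mu$ built from the mean-field equilibrium $w^*$. In general it fails, because $M^2$ pair correlations of size $1/M$ keep $\pi$ at a constant distance from $\mu$.

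We solve this problem. Let $W$ be the vector of reduced one-hot states and put $\xi=W-w^*$. Let $\Sigma_0$ be the covariance of $W$ under $\mu$, and let $\Sigma$ solve the Lyapunov equation used in [7]. For each $k\ge1$ we construct a polynomial $H_k$ of degree at most $k+1$, starting with

$$H_1=\tfrac12\,\xi^\top(\Sigma_0^{-1}-\Sigma^{-1})\,\xi ,$$

such that

$$d_{\rm TV}(\pi,\nu_k)=O(M^{-k/2}),\qquad \nu_k(W)\propto\mu(W)\exp\big(H_k(W)\wedge\log^2M\big). \tag{1}$$

The cap $\log^2M$ is active only on a set whose probability is smaller than every power of $1/M$. Thus (1) covers every event and every bounded observable, with no smoothness or symmetry requirement on the observable.

Theorem 1 proves (1) when $w^*$ is linearly stable and globally attracting. With linear stability alone, it proves the same bound for $\pi$ conditioned on the basin of $w^*$, so it also applies to multistable and absorbing systems. Theorem 2 shows that interactions among $k+1$ agents cannot give a better rate in general. Corollary 1 computes the distance from $\pi$ to $\mu$.

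The closest earlier results on whole configurations come from statistical mechanics. Ben Arous and Zeitouni [9] compared mean-field Gibbs measures with product measures, in a setting where the Gibbs form is given in advance. Bodineau and Dagallier [10] and Dagallier [11] used product measures tilted by an inverse correlation kernel in relative entropy estimates for exclusion processes. The form of $H_1$ is the analogue of their tilt. Our recursion for $H_k$ is a growing-dimensional version of the WKB expansion [12].

The main step is to convert a small error in the balance equations into a small total variation error. We prove that any two distributions on the basin satisfy

$$d_{\rm TV}(\sigma,\sigma')\le M\sum_W\big|[(\sigma-\sigma')\mathcal G](W)\big|,$$

where $\mathcal G$ is the generator. The proof combines Stein's method [2, 7], Yau's relative entropy method [13], a logarithmic estimate in the style of Nash [14], and a discrete form of Kato's inequality.

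Compared with [7], we need no finite-dimensional interaction field, no coupling contraction, and no assumed bounds on stationary error terms. We do require infinitely smooth transition rates of mean-field size, an unconstrained product state space, and irreducibility of each agent at the equilibrium.

## 2 Models

### 2.1 Heterogeneous $M$-Agent CTMC

Let $\mathcal S=\{0,\dots,n-1\}$. Let $e_1,\dots,e_{n-1}$ be the standard basis of $\mathbb R^{n-1}$ and let $e_0=0$. The state space is $\mathcal W=\{e_0,\dots,e_{n-1}\}^M\subset\mathbb R^N$, where $N=(n-1)M$, and $\mathcal D$ is its convex hull. For $w\in\mathcal D$, write $w_m$ for the block of agent $m$ and set $w_{m,0}=1-\sum_{a\ge1}w_{m,a}$.

A transition type $r=(I_r,a,b)$ consists of a nonempty set $I_r$ of at most $c_e$ agents and states $a_m\ne b_m$ for $m\in I_r$. It moves each $m\in I_r$ from $a_m$ to $b_m$. Let $\Delta_r$ be its increment. Its rate at $W$ is $\rho_r(W)$, where

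$$\rho_r(w)=M^{1-|I_r|}\,q_r(w)\prod_{m\in I_r}w_{m,a_m}.$$

The functions $q_r\ge0$ may depend arbitrarily on the identities of the agents. The generator is

$$\mathcal Gg(W)=\sum_r\rho_r(W)\big(g(W+\Delta_r)-g(W)\big).$$

For a signed measure $\sigma$, define $\sigma\mathcal G$ by $\sum(\sigma\mathcal G)g=\sum\sigma\,\mathcal Gg$. It has total mass zero. Write $\|\sigma\|_{\rm var}=\sum_W|\sigma(W)|$ and $d_{\rm TV}(\sigma,\sigma')=\frac12\|\sigma-\sigma'\|_{\rm var}$.

Call a smooth function $g$ on $\mathcal D$ *regular* if

$$|\partial_{i_1}\cdots\partial_{i_p}g|\le C_pM^{-p}\qquad\text{for all }p\ge0\text{ and all }i_1,\dots,i_p,$$

with constants independent of $M$. For an indexed family of functions, the constants must also be independent of the index. Smooth functions of finitely many weighted occupancies are regular. We will assume that the $q_r$ are regular.

Counting transition types gives, for every set $S$ of agents,

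$$\sum_{r:\,I_r\supseteq S}M^{1-|I_r|}\le CM^{1-|S|}. \tag{2}$$

In particular, the total jump rate is $O(M)$.

### 2.2 Heterogeneous Mean-Field Model

The mean-field drift is $F(w)=\sum_r\rho_r(w)\Delta_r$. Collecting the transitions that move agent $m$ from $a$ to $b$ gives

$$F_m(w)=\sum_{a\ne b}w_{m,a}\,\lambda_m^{ab}(w)\,(e_b-e_a). \tag{3}$$

The rates $\lambda_m^{ab}\ge0$ are regular by (2). The flow $\Phi_t$ of $\dot w=F(w)$ preserves $\mathcal D$.

We use the norm $\|u\|=M^{-1}\sum_i|u_i|$ and the norms it induces on derivatives. In these norms, regular functions have bounded derivatives, and $DF$ and $D^2F$ are bounded by (3). Since $\|\Delta_r\|=O(1/M)$, Taylor's theorem gives

$$\mathcal Gh(W)=Dh(W)[F(W)]+O(1/M) \tag{4}$$

whenever $D^2h$ is bounded on the jump segments from $W$. For a matrix, $\|\cdot\|_p$ is the operator norm on $\ell^p$ and $\|\cdot\|_{\rm HS}$ is the Hilbert–Schmidt norm.

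Fix an equilibrium $w^*\in\mathcal D$ and define

$$\xi=w-w^*,\qquad J=DF(w^*),\qquad \rho_r^*=\rho_r(w^*),\qquad Q=\sum_r\rho_r^*\Delta_r\Delta_r^\top .$$

Let $\mu$ be the product measure under which agent $m$ is in state $a$ with probability $w_{m,a}^*$. Let $\Sigma_0$ be its block-diagonal covariance matrix.

Throughout, $M$ is sufficiently large. Constants $c,C>0$ depend only on $n$, $c_e$, the constants in the assumptions, and fixed parameters such as $k$ and $T$.

## 3 First-Order Approximation

**Assumption 1.** The following conditions hold uniformly in $M$.

- **H1 – Smoothness.** The functions $q_r$ are regular.
- **H2 – Linear stability.** For some $p\in\{1,2,\infty\}$, we have $\|e^{Jt}\|_p\le Ce^{-ct}$ for $t\ge0$.
- **H3 – Irreducibility at equilibrium.** There is $\kappa>0$ such that, for each agent $m$, the types with $I_r=\{m\}$ and $q_r(w^*)\ge\kappa$ form a strongly connected directed graph on $\mathcal S$. We denote this set of types by $\mathcal R_m$.

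The next condition is used only when stated.

- **H4 – Global attraction.** $\sup_{w\in\mathcal D}\|\Phi_t(w)-w^*\|\to0$ as $t\to\infty$, uniformly in $M$.

Condition H2 with $p=1$ is A6 of [7]. A condition such as H3 is needed for a total variation result. For example, binary agents that flip only in pairs conserve parity.

Define $\Sigma$ and the coupling matrix $K$ by

$$J\Sigma+\Sigma J^\top+Q=0,\qquad K=\Sigma_0^{-1}-\Sigma^{-1}. \tag{5}$$

Call a matrix *small* if its entries are $O(1/M)$. By (3), $J=B+E$, where $E$ is small and $B$ is the block-diagonal linear part of (3) with the rates frozen at $w^*$.

**Lemma 1 (Linearized dynamics).** *We have $w_{m,a}^*\ge c$. There is $\gamma>0$ such that $\|e^{Bt}\|_p+\|e^{Jt}\|_p\le Ce^{-2\gamma t}$ for all $p\in\{1,2,\infty\}$. Both $\Sigma_0$ and $\Sigma$ lie between $cI$ and $CI$, and both $\Sigma-\Sigma_0$ and $K$ are small.*

**Proof.** By H3, the $n$-state chain with rates $\lambda_m^{ab}(w^*)$ has time-one transition probabilities bounded below. Its stationary distribution is $w_m^*$, because $F_m(w^*)=0$. This proves the claims about $w^*$, $\Sigma_0$, and $e^{Bt}$.

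If $E_1,E_2$ are small, Hölder's inequality bounds each entry of $E_1YE_2$ by $C\|Y\|_p/M$. Apply this to

$$e^{Jt}-e^{Bt}=\int_0^te^{B(t-s)}Ee^{Bs}ds+\int_0^t\!\!\int_0^se^{B(t-s)}Ee^{J(s-u)}Ee^{Bu}\,du\,ds .$$

By H2, the entries of the left side are $O(M^{-1}e^{-ct})$. This gives the bound on $e^{Jt}$ in all three norms.

Stationarity of each frozen chain gives $B_m\Sigma_{0,m}+\Sigma_{0,m}B_m^\top+Q_{mm}=0$. The off-diagonal blocks of $Q$ are small by (2). Hence $E'=J\Sigma_0+\Sigma_0J^\top+Q$ is small. The $\ell^\infty$ bound then shows that

$$S:=\Sigma-\Sigma_0=\int_0^\infty e^{Jt}E'e^{J^\top t}dt$$

is small. By H3, $Q\succeq cI$, so $\Sigma\succeq c\int_0^1e^{Jt}e^{J^\top t}dt\succeq c'I$. Finally, $K=\Sigma_0^{-1}(S-S\Sigma^{-1}S)\Sigma_0^{-1}$ is small. ∎

Since $D^2F$ is bounded, variation of constants gives $\delta_0>0$ such that

$$\|w-w^*\|\le\delta_0\quad\Longrightarrow\quad\|\Phi_t(w)-w^*\|\le Ce^{-\gamma t}. \tag{6}$$

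We describe the basin of $w^*$ by the sets

$$\mathcal U_T=\{W\in\mathcal W:\ \|\Phi_T(W)-w^*\|\le\delta_0\}.$$

Under H4, $\mathcal U_T=\mathcal W$ for a sufficiently large fixed $T$. Also define

$$\omega(w)=\frac1M\sum_m\sum_{a\ne b}\big(\lambda_m^{ab}(w)-\lambda_m^{ab}(w^*)\big)^2,\qquad V(w)=\int_0^\infty e^{\gamma t}\omega(\Phi_t(w))\,dt\in[0,\infty].$$

**Lemma 2 (The basin).**

*(a) There is $T_0$ such that, for every fixed $T\ge T_0$, there is $L\ge1$ with*

$$\mathcal W\cap\{V\le1\}\subseteq\mathcal U_T\subseteq\{V\le L\},\qquad \mu(\mathcal U_T^c)\le e^{-cM}.$$

*(b) For every fixed $L$ there is $\delta>0$ such that, on the $\delta$-neighborhood of $\{V\le L\}$ in $\mathcal D$,*

$$\|\Phi_t-w^*\|+\|D\Phi_t\|+\|D^2\Phi_t\|\le Ce^{-\gamma t},$$

*and $V$, $DV$, and $D^2V$ are bounded.*

**Proof.** By (3), $\|F(w)-B\xi\|\le C\sqrt{\omega(w)}$. Therefore

$$\|\Phi_t(w)-w^*\|\le Ce^{-2\gamma t}+C\int_0^te^{-2\gamma(t-s)}\sqrt{\omega(\Phi_s(w))}\,ds\le C\big(1+\sqrt{V(w)}\big)e^{-\gamma t/2}, \tag{7}$$

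where the last step is Cauchy–Schwarz. This gives the first inclusion in (a). The second follows from (6) and $\omega\le C\|\xi\|^2$.

Let $g_T=\int_0^T\omega\circ\Phi_s\,ds$. If $T_0$ is large, the first inequality in (7) shows that $g_T\ge c$ on $\mathcal U_T^c$. The function $g_T$ vanishes at $w^*$ and has bounded first and second derivatives. Replacing $w_m^*$ by $W_m$ one agent at a time changes its expectation by $O(M^{-2})$ per step. Thus $\mathbb E_\mu g_T=O(1/M)$, and the bounded differences inequality gives $\mu(\mathcal U_T^c)\le e^{-cM}$.

For (b), inequality (7) brings every point of $\{V\le L\}$ within $\delta_0/2$ of $w^*$ at a fixed time. Points in a sufficiently small neighborhood are then within $\delta_0$, so (6) gives the first bound. Along these trajectories, $\|DF(\Phi_t)-J\|\le Ce^{-\gamma t}$. By Gronwall's inequality, the propagator of the variational equation from time $s$ to time $t$ has norm at most $Ce^{-2\gamma(t-s)}$. This bounds $D\Phi_t$, and variation of constants bounds $D^2\Phi_t$. The claims about $V$ follow by differentiating under the integral and using $\|D\omega\|\le C\|\xi\|$. ∎

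Call a distribution $\pi$ *steady* if it is stationary, or quasi-stationary with respect to a set of absorbing configurations. An absorbing configuration is fixed by the flow and differs from $w^*$, so it has $V=\infty$ by (7). In both cases, therefore,

$$(\pi\mathcal G)(W)\le0\qquad\text{whenever }V(W)<\infty. \tag{8}$$

From now on, fix $T\ge T_0$. When $\pi(\mathcal U_T)>0$, write $\pi_T=\pi(\,\cdot\mid\mathcal U_T)$.

**Proposition 1 (First-order approximation on a basin).** *Assume H1–H3.*

*(a) If $\pi$ is steady and $\pi(\mathcal U_T)>0$, then $\|\pi_T\mathcal G\|_{\rm var}\le e^{-cM}$.*

*(b) For every distribution $\sigma$ on $\mathcal U_T$ and every regular $g$,*

$$|\mathbb E_\sigma g-g(w^*)|\le C\big(M^{-1}+\|\sigma\mathcal G\|_{\rm var}\big).$$

**Proof.** Take $L$ from Lemma 2(a).

(a) On $\{V\le L\}$, each jump changes $V$ by $O(1/M)$, and $DV[F]=-\gamma V-\omega$. Let $h=\exp(\epsilon M(V\wedge L))$ with $0<\epsilon\le1$. By (4),

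$$\mathcal Gh\le\epsilon M\,(-\gamma V+C\epsilon+C/M)\,h\qquad\text{on }\{V\le L\}.$$

For a small fixed $\epsilon$, this gives $\mathcal Gh\le-h$ on $\{\frac12\le V\le L\}$ and $\mathcal Gh\le CMe^{\epsilon M/2}$ on $\{V<\frac12\}$. On $\{V>L\}$, the function $h$ is maximal, so $\mathcal Gh\le0$.

The function $h-e^{\epsilon ML}$ is nonpositive and supported on $\{V<L\}$. Hence (8) gives $\mathbb E_\pi\mathcal Gh\ge0$. It follows that

$$\pi\big(\tfrac34\le V\le L\big)\le CMe^{-\epsilon M/4}\,\pi\big(V<\tfrac12\big)\le CMe^{-\epsilon M/4}\,\pi(\mathcal U_T).$$

By (8), $\pi_T\mathcal G\le0$ on $\mathcal U_T$. The positive part of $\pi_T\mathcal G$ is therefore the flux leaving $\mathcal U_T$. A jump that leaves ends in $\{V>1\}$, so it starts in $\{\frac34\le V\le L\}$. This flux is $O(M^2e^{-\epsilon M/4})$. Since $\pi_T\mathcal G$ has total mass zero, (a) follows.

(b) On the neighborhood in Lemma 2(b), define the Stein function

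$$h=\int_0^\infty\big(g\circ\Phi_t-g(w^*)\big)dt,$$

and set $h=0$ elsewhere. On that neighborhood, $h$ and its first two derivatives are bounded, and $Dh[F]=g(w^*)-g$. By (4), $\mathcal Gh=g(w^*)-g+O(1/M)$ on $\mathcal U_T$. Now use $|\mathbb E_\sigma\mathcal Gh|\le C\|\sigma\mathcal G\|_{\rm var}$. ∎

## 4 Gibbs Approximation of the Joint Distribution

We use three standard facts about the product measure $\mu$, whose single-agent probabilities are bounded below. Let $\mathbb E_m$ and $\operatorname{Var}_m$ denote expectation and variance over agent $m$ alone.

- **Poincaré and logarithmic Sobolev inequalities** [15]. For every $u$ and every density $f$ with respect to $\mu$,
$$\operatorname{Var}_\mu u\le\sum_m\mathbb E_\mu\operatorname{Var}_mu,\qquad \mathbb E_\mu[f\log f]\le C\sum_m\mathbb E_\mu\operatorname{Var}_m\sqrt f .$$
- **Hypercontractivity** [16, Chapter 10]. A polynomial $R$ of degree at most $d$ satisfies $\|R\|_{L^s(\mu)}\le(Cs)^{d/2}\|R\|_{L^2(\mu)}$ for $s\ge2$.
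- **Hanson–Wright inequality.** For $z=\Sigma_0^{-1/2}\xi$ and every symmetric $A$,
$$\mu\big(|z^\top Az-\operatorname{Tr}A|>t\big)\le2\exp\Big(-c\min\big\{t^2/\|A\|_{\rm HS}^2,\ t/\|A\|_2\big\}\Big).$$
This follows from [17], since a vector with independent bounded blocks satisfies Talagrand's convex concentration inequality.

### 4.1 Approximate Solutions of the Balance Equations

We organize Taylor expansions with three classes of functions.

- $\mathcal I_p$ consists of the regular functions whose derivatives of order less than $p$ vanish at $w^*$.
- $\mathcal P_p\subset\mathcal I_p$ consists of the homogeneous polynomials of degree $p$ in $\xi$ with coefficients $O(M^{-p})$.
- $\mathcal A_j$ consists of the sums of boundedly many terms $M^{-l}g$, where $l\ge0$ is an integer, $g\in\mathcal I_p$, and $p+3l\ge j$.

Thus $\xi$ has weight one and $1/M$ has weight three. We have $\mathcal A_i\mathcal A_j\subseteq\mathcal A_{i+j}$, and $e^g-1-g\in\mathcal A_{2j}$ if $g\in\mathcal A_j$. Taking leading Taylor terms shows that every element of $\mathcal A_j$ is, modulo $\mathcal A_{j+1}$, a sum of terms $M^{-l}R$ with $R\in\mathcal P_p$ and $p+3l=j$.

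The vector $\xi$ is not small at any configuration. The next lemma shows that Taylor remainders are nevertheless small under $\mu$.

**Lemma 3 (Taylor remainders).** *If $g\in\mathcal I_p$, then $\|g\|_{L^s(\mu)}\le C_sM^{-p/2}$ for every $s<\infty$. Consequently, elements of $\mathcal A_j$ have $L^s(\mu)$ norm $O(M^{-j/3})$.*

**Proof.** Since $g^s\in\mathcal I_{ps}$ for even $s$, it suffices to prove $|\mathbb E_\mu g|\le CM^{-p/2}$ for $p\ge1$. Taylor's formula gives

$$\mathbb E_\mu g=\int_0^1\frac{(1-t)^{p-1}}{(p-1)!}\sum_{i_1,\dots,i_p}\mathbb E_\mu\big[\xi_{i_1}\cdots\xi_{i_p}\,\partial_{i_1}\cdots\partial_{i_p}g(w^*+t\xi)\big]dt .$$

Suppose that exactly $u$ agents occur once in the list $(i_1,\dots,i_p)$. For each such agent $m$, we may subtract from the derivative its value at $\xi_m=0$ without changing the expectation, because $\xi_m$ is centered and independent of the other blocks. The resulting $u$-fold difference is $O(M^{-p-u})$. There are $O(M^{u+(p-u)/2})$ such lists, so together they contribute $O(M^{-(p+u)/2})$. ∎

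Call a polynomial $H$ *admissible* if it is a sum of boundedly many terms of the form

$$H=\tfrac12\xi^\top K\xi+\sum_{p\ge1,\ l\ge0,\ p+3l\ge3}M^{1-l}P_{p,l},\qquad P_{p,l}\in\mathcal P_p. \tag{9}$$

Define the balance residual

$$\Xi_H=\frac{(\mu e^H)\mathcal G}{\mu e^H},$$

and write $\Xi_0=(\mu\mathcal G)/\mu$. The proof below gives a smooth extension of these functions to $\mathcal D$.

**Lemma 4 (Construction of the Hamiltonian).** *We have $\Xi_0\in M\mathcal A_2$. For every $j\ge3$, there are an admissible $H$ and a number $c_M$ such that $\Xi_H-c_M\in M\mathcal A_j$.*

**Proof.** For $r=(I_r,a,b)$, put

$$\beta_r=M^{1-|I_r|}\prod_{m\in I_r}w_{m,a_m}^*,\qquad \ell_{m,a}=\frac{w_{m,a}}{w_{m,a}^*}-1=(e_a-w_m^*)^\top(\Sigma_0^{-1}\xi)_m,$$

$$\chi_r^-=\prod_{m\in I_r}(1+\ell_{m,a_m}),\qquad \chi_r^+=\prod_{m\in I_r}(1+\ell_{m,b_m}),\qquad h_r=H(w)-H(w-\Delta_r).$$

The second formula for $\ell_{m,a}$ holds because $\ell_{m,a}$ is linear in $\xi_m$ and $\mathbb E_\mu[\xi_m\ell_{m,a}]=e_a-w_m^*$.

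Let $w^a$ and $w^b$ be obtained from $w$ by setting the agents of $I_r$ to the states $a$ and $b$. Put $q_r^+(w)=q_r(w)+q_r(w^a)-q_r(w^b)$. Then $q_r^+-q_r\in\mathcal A_3$. Moreover, $q_r^+(W)=q_r(W-\Delta_r)$ at every configuration with $\chi_r^+(W)\ne0$. Inflow minus outflow gives

$$\Xi_H=\sum_r\beta_r\big(\chi_r^+q_r^+e^{-h_r}-\chi_r^-q_r\big). \tag{10}$$

We expand (10) using the following averaging rule. Suppose that $g_r\in\mathcal A_i$ and that $\zeta_r$ is a product of $s$ factors $\ell_{m,\cdot}$ belonging to distinct agents of $I_r$. Then

$$\sum_r\beta_r\zeta_rg_r\in M\mathcal A_{i+s}. \tag{11}$$

Indeed, $\zeta_r$ raises the order of vanishing at $w^*$ by $s$. Each derivative falling on $\zeta_r$ specifies a new member of $I_r$, and so gains a factor $1/M$ by (2).

Let $\ell_r^\pm$ and $s_r^\pm$ be the parts of $\chi_r^\pm$ of degrees one and two in $\xi$. Define

$$d_r=Dq_r(w^*)[\xi],\qquad y_r=\Delta_r^\top K\xi,\qquad v=\Sigma^{-1}\xi.$$

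Both $d_r$ and $y_r$ belong to $\mathcal P_1$, the latter because $K$ is small. From (5) and $\rho_r=\beta_rq_r\chi_r^-$,

$$\ell_r^+-\ell_r^--y_r=\Delta_r^\top v,\qquad J\xi=\sum_r(\beta_rd_r+\rho_r^*\ell_r^-)\Delta_r. \tag{12}$$

*Step 1: the terms of weight at most two vanish.* For admissible $H$, we have $h_r-\Delta_r^\top\nabla H\in\mathcal A_3$ and $h_r-y_r\in\mathcal A_2$. Expanding (10) by (11) gives, modulo $M\mathcal A_3$,

$$\Xi_H\equiv\sum_r\rho_r^*\Delta_r^\top(\Sigma_0^{-1}\xi-\nabla H)+\sum_r\beta_rd_r\,\Delta_r^\top v+\sum_r\rho_r^*\big(s_r^+-s_r^--\ell_r^+y_r+\tfrac12y_r^2\big).$$

The first sum vanishes because $F(w^*)=0$. The same cancellation for $H=0$ proves $\Xi_0\in M\mathcal A_2$.

Since $2s_r^+=(\ell_r^+)^2-\sum_{m\in I_r}\ell_{m,b_m}^2$, and similarly for $s_r^-$, the first identity in (12) yields

$$s_r^+-s_r^--\ell_r^+y_r+\tfrac12y_r^2=\ell_r^-\,\Delta_r^\top v+\tfrac12(\Delta_r^\top v)^2-\tfrac12\sum_{m\in I_r}\big(\ell_{m,b_m}^2-\ell_{m,a_m}^2\big).$$

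By the second identity in (12), the remaining two sums equal

$$v^\top\big(J\Sigma+\tfrac12Q\big)v-\tfrac12\sum_m\sum_{a\ne b}w_{m,a}^*\lambda_m^{ab}(w^*)\big(\ell_{m,b}^2-\ell_{m,a}^2\big).$$

The quadratic form is zero by the Lyapunov equation. Each inner sum is zero because $w_m^*$ is stationary for the frozen chain. Hence $\Xi_H\in M\mathcal A_3$ for every admissible $H$.

*Step 2: the effect of a correction.* Let $\phi=M^{1-l}P$, where $P\in\mathcal P_p$, $p\ge1$, and $j=p+3l\ge3$. An $s$th partial derivative of $\phi$, with $s\ge1$, has weight

$$p-s+3(l+s-1)=j+2s-3.$$

Since also $2(j-1)\ge j+1$, it follows that

$$e^{\phi(w-\Delta_r)-\phi(w)}-1+\Delta_r^\top\nabla\phi\in\mathcal A_{j+1}.$$

Equations (10)–(12) now give, modulo $M\mathcal A_{j+1}$,

$$\Xi_{H+\phi}-\Xi_H\equiv-\sum_r\big(\rho_r^*(1+\ell_r^+-y_r)+\beta_rd_r\big)\Delta_r^\top\nabla\phi=-(J\xi+Qv)^\top\nabla\phi .$$

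By (5), this is

$$\Xi_{H+\phi}-\Xi_H\equiv(\widetilde J\xi)^\top\nabla\phi,\qquad \widetilde J=\Sigma J^\top\Sigma^{-1}. \tag{13}$$

*Step 3: the recursion.* By Lemma 1, $\Sigma$ and $\Sigma^{-1}$ have bounded absolute column sums, so $\|e^{\widetilde Jt}\|_1\le Ce^{-2\gamma t}$. For $R\in\mathcal P_p$ with $p\ge1$, the polynomial

$$P(\xi)=\int_0^\infty R\big(e^{\widetilde Jt}\xi\big)\,dt \tag{14}$$

therefore belongs to $\mathcal P_p$. It satisfies $(\widetilde J\xi)^\top\nabla P=-R$.

Start with $H=\frac12\xi^\top K\xi$, for which Step 1 proves the case $j=3$. Suppose $\Xi_H-c_M\in M\mathcal A_j$. Modulo $M\mathcal A_{j+1}$, this function is a sum of terms $M^{1-l}R$ with $R\in\mathcal P_p$ and $p+3l=j$. Absorb the term with $p=0$ into $c_M$. For each other term, add $M^{1-l}P$ to $H$, with $P$ given by (14). By (13), this proves the case $j+1$. ∎

For admissible $H$, define the probability measure

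$$\nu_H=Z_H^{-1}\,\mu\exp\big(H\wedge\log^2M\big).$$

**Lemma 5 (Uniform integrability).** *There is $\theta>0$ such that every admissible $H$ satisfies*

$$\mu(H>u)\le Ce^{-(1+2\theta)u},\qquad 0\le u\le\log^2M. \tag{15}$$

*Consequently, $c\le Z_H\le C$ and $\|\nu_H/\mu\|_{L^{1+\theta}(\mu)}\le C$.*

**Proof.** Write $\xi^\top K\xi=z^\top Az$, where $z=\Sigma_0^{-1/2}\xi$ and

$$A=\Sigma_0^{1/2}K\Sigma_0^{1/2}=I-\Sigma_0^{1/2}\Sigma^{-1}\Sigma_0^{1/2}.$$

By Lemma 1, $A$ is small and $A\preceq(1-\delta)I$ for some fixed $\delta\in(0,\frac12)$. In particular, its trace and Hilbert–Schmidt norm are bounded. Choose $\epsilon>0$ so small that

$$1+2\theta:=\frac{(1-\epsilon)^3}{1-\delta}\in(1,2).$$

For $\eta>0$, let $\Pi$ be the spectral projection of $A$ onto the eigenvalues of modulus greater than $\eta$. Its rank is $O(\eta^{-2})$. The matrix $A(I-\Pi)$ has operator norm at most $\eta$, bounded Hilbert–Schmidt norm, and trace bounded in terms of $\eta$. For a sufficiently small fixed $\eta$, the Hanson–Wright inequality gives

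$$\mu\big(\tfrac12z^\top A(I-\Pi)z>\epsilon u\big)\le Ce^{-2u}.$$

A Euclidean unit vector $x$ in the range of $\Pi$ equals $Ay$ with $|y|\le1/\eta$. Its coordinates are therefore $O(M^{-1/2})$. Thus $x^\top z$ is a sum of independent centered terms of size $O(M^{-1/2})$, with total variance one. Bernstein's inequality gives $\mu(x^\top z>t)\le2e^{-t^2/2}$ for $0\le t\le2\log M$. Take a union bound over an $\epsilon$-net of these unit vectors, and use $z^\top A\Pi z\le(1-\delta)|\Pi z|^2$. This yields

$$\mu\big(\tfrac12z^\top A\Pi z>(1-\epsilon)u\big)\le Ce^{-(1+2\theta)u},\qquad 0\le u\le\log^2M.$$

Hence (15) holds for $\frac12\xi^\top K\xi$.

By (9) and Lemma 3, the remainder $R=H-\frac12\xi^\top K\xi$ has $L^2(\mu)$ norm $O(M^{-1/2})$. It has bounded degree, so hypercontractivity gives $\mu(|R|>1)\le e^{-M^c}$. This proves (15).

Integrating (15) gives $\mathbb E_\mu e^{(1+\theta)(H\wedge\log^2M)}\le C$. Jensen's inequality gives $Z_H\ge e^{-\mathbb E_\mu|H|}\ge c$. ∎

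**Lemma 6 (Approximate stationarity).** *If $H$ is given by Lemma 4 with parameter $j$, then $\|\nu_H\mathcal G\|_{\rm var}=O(M^{1-j/3})$.*

**Proof.** Put $\widehat\Xi=(\nu_H\mathcal G)/\nu_H$. The increments $h_r$ are bounded by a constant $C_0$. Hence $\widehat\Xi$ and $\Xi_H$ are $O(M)$ everywhere, and they agree on $\{H\le\log^2M-C_0\}$. By Lemma 5 and Hölder's inequality, the complement of this set has $\nu_H$-probability $O(e^{-c\log^2M})$. Lemmas 3–5 then give

$$\mathbb E_{\nu_H}|\widehat\Xi-c_M|\le C\|\Xi_H-c_M\|_{L^{1+1/\theta}(\mu)}+CMe^{-c\log^2M}=O(M^{1-j/3}).$$

Since $\mathbb E_{\nu_H}\widehat\Xi=0$, the same bound holds for $|c_M|$. It therefore holds for $\mathbb E_{\nu_H}|\widehat\Xi|=\|\nu_H\mathcal G\|_{\rm var}$. ∎

### 4.2 Stability of the Balance Equations

We next show that an approximate solution is close to the true one. The reason is that every nearly stationary distribution on the basin has a support of $\mu$-probability greater than one half. Two such distributions cannot be mutually singular.

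**Proposition 2 (From balance error to total variation).** *Assume H1–H3. For sufficiently large $M$, any two distributions $\sigma_1,\sigma_2$ on $\mathcal U_T$ satisfy*

$$d_{\rm TV}(\sigma_1,\sigma_2)\le M\,\|(\sigma_1-\sigma_2)\mathcal G\|_{\rm var}.$$

**Proof.** We first prove that every distribution $\sigma_0$ on $\mathcal U_T$ satisfies

$$\|\sigma_0\mathcal G\|_{\rm var}\le1/M\quad\Longrightarrow\quad\mu(\operatorname{supp}\sigma_0)\ge\tfrac23. \tag{16}$$

Assume the left side. Put

$$\sigma=(1-M^{-1})\sigma_0+M^{-1}\mu,\qquad f=\sigma/\mu,\qquad u=\log f.$$

Then $f\ge1/M$ and $|u|\le CM$. Since $\Xi_0\in M\mathcal A_2$, Lemma 3 gives $\|\Xi_0\|_{L^2(\mu)}\le C$. Hence $\|\sigma\mathcal G\|_{\rm var}\le C/M$.

Proposition 1(b), applied to $\sigma_0$, gives $\mathbb E_\sigma g=g(w^*)+O(1/M)$ for every regular $g$. The function $\Xi_0/M$ is regular and is $O(1/M)$ at $w^*$. Thus $\mathbb E_\sigma\Xi_0\le C$.

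Let $\mathcal E_m$ be the set of configurations at which $q_r\ge\kappa/2$ for all $r\in\mathcal R_m$, whatever state is assigned to agent $m$. This set does not depend on $W_m$. Outside it, $|q_r-q_r(w^*)|\ge\kappa/4$ for some $r\in\mathcal R_m$. Therefore

$$\sigma(\mathcal E_m^c)\le C/M,\qquad \mu(\mathcal E_m^c)\le e^{-cM}. \tag{17}$$

The first bound uses $g=(q_r-q_r(w^*))^2$ and Markov's inequality. The second uses the bounded differences inequality.

In a strongly connected graph, a directed path leads from a maximum of any function to a minimum. Hence every function $\varphi$ on $\mathcal W$ satisfies

$$\operatorname{Var}_m\varphi\le C\,\mathbb E_m\sum_{r\in\mathcal R_m}\rho_r(W)\big(\varphi(W)-\varphi(W+\Delta_r)\big)_+^2\qquad\text{on }\mathcal E_m. \tag{18}$$

Let $\psi(y)=y-1-\log y$. We will use $\psi(y)\ge(\sqrt y-1)^2$ and $\psi(e^x)\ge x_+^2/2$.

*Step 1: an entropy bound.* Expanding $\psi$ gives

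$$\sum_r\mathbb E_\sigma\Big[\rho_r\,\psi\Big(\frac{f(W+\Delta_r)}{f(W)}\Big)\Big]=\mathbb E_\mu\mathcal Gf-\mathbb E_\sigma\mathcal Gu=\mathbb E_\sigma\Xi_0-\sum_W(\sigma\mathcal G)\,u\le C.$$

Apply (18) to $\sqrt f$, and use $\operatorname{Var}_m\sqrt f\le\mathbb E_mf$ outside $\mathcal E_m$. By (17),

$$\sum_m\mathbb E_\mu\operatorname{Var}_m\sqrt f\le C+\sum_m\sigma(\mathcal E_m^c)\le C.$$

The logarithmic Sobolev inequality yields $\mathrm{KL}(\sigma\,\|\,\mu)\le C$. Every event $\mathcal B$ satisfies $\sigma(\mathcal B)\log(1/\mu(\mathcal B))\le\mathrm{KL}(\sigma\,\|\,\mu)+\log2$. Since $\sigma(f\ge\frac12)\ge\frac12$, we obtain

$$\mu\big(f\ge\tfrac12\big)\ge c. \tag{19}$$

*Step 2: a bound on the logarithm.* Reverse the ratio and integrate against $\mu$. Since $\mathbb E_\mu\Xi_0=0$ and $f\ge1/M$,

$$\sum_r\mathbb E_\mu\Big[\rho_r\,\psi\Big(\frac{f(W)}{f(W+\Delta_r)}\Big)\Big]=\sum_W\frac{\sigma\mathcal G}{f}+\mathbb E_\mu[\Xi_0u]\le C+C\sqrt{\operatorname{Var}_\mu u}.$$

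Apply (18) to $u$. By (17) and $|u|\le CM$, the sets $\mathcal E_m^c$ contribute $O(M^3e^{-cM})$ to $\sum_m\mathbb E_\mu\operatorname{Var}_mu$. The Poincaré inequality gives

$$\operatorname{Var}_\mu u\le C+C\sqrt{\operatorname{Var}_\mu u},$$

so $\operatorname{Var}_\mu u\le C$. Together with (19), this implies $\mathbb E_\mu u\ge-C$. By Chebyshev's inequality, $\mu(u\ge-C')\ge\frac23$ for some constant $C'$. Outside the support of $\sigma_0$ we have $u=-\log M<-C'$. This proves (16).

*Step 3: positive and negative parts.* Write $\zeta=\sigma_1-\sigma_2=\zeta^+-\zeta^-$. Both parts have mass $t=d_{\rm TV}(\sigma_1,\sigma_2)$, and we may assume $t>0$.

At a configuration where $\zeta\le0$, the measure $\zeta^+$ has no outflow, so $\zeta^+\mathcal G\ge0$. Where $\zeta>0$, the same reasoning gives $\zeta^-\mathcal G\ge0$, so $\zeta^+\mathcal G\ge\zeta\mathcal G$. Thus the negative part of $\zeta^+\mathcal G$ is at most that of $\zeta\mathcal G$. Both have total mass zero. By symmetry between $\zeta^+$ and $\zeta^-$,

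$$\|\zeta^\pm\mathcal G\|_{\rm var}\le\|\zeta\mathcal G\|_{\rm var}.$$

If $t>M\|\zeta\mathcal G\|_{\rm var}$, then (16) applies to both $\zeta^+/t$ and $\zeta^-/t$. Their supports are disjoint, which is a contradiction. ∎

### 4.3 Total Variation Approximation and Optimality

Run the recursion of Lemma 4, and let $H_k$ consist of $\frac12\xi^\top K\xi$ and the terms of (9) with $p+2l\le k+1$. Only finitely many steps produce such terms. The polynomial $H_k$ has degree at most $k+1$, and $H_1=\frac12\xi^\top K\xi$. Put $\nu_k=\nu_{H_k}$.

**Theorem 1 (Gibbs approximation to every order).** *Assume H1–H3, and fix $k\ge1$ and $T\ge T_0$. Every steady distribution $\pi$ with $\pi(\mathcal U_T)>0$ satisfies*

$$d_{\rm TV}\big(\pi(\,\cdot\mid\mathcal U_T),\,\nu_k\big)\le CM^{-k/2}.$$

*The constant does not depend on $\pi$ or on $\pi(\mathcal U_T)$. If H4 also holds, then for large $M$ the stationary distribution $\pi$ is unique and $d_{\rm TV}(\pi,\nu_k)\le CM^{-k/2}$.*

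**Proof.** Take $H$ from Lemma 4 with $j\ge3k/2+6$. By Lemmas 2 and 5, $\nu_H(\mathcal U_T^c)\le e^{-cM}$. The total jump rate is $O(M)$, so Lemma 6 shows that $\nu'=\nu_H(\,\cdot\mid\mathcal U_T)$ satisfies $\|\nu'\mathcal G\|_{\rm var}=O(M^{-1-k/2})$. Propositions 1(a) and 2 give

$$d_{\rm TV}(\pi_T,\nu_H)\le M\big(\|\pi_T\mathcal G\|_{\rm var}+\|\nu'\mathcal G\|_{\rm var}\big)+e^{-cM}=O(M^{-k/2}).$$

Every term of $H-H_k$ has $p+2l\ge k+2$. By Lemma 3, its $L^s(\mu)$ norm is $O(M^{1-l-p/2})=O(M^{-k/2})$. Now use $|e^x-e^y|\le|x-y|(e^x+e^y)$, Hölder's inequality, and Lemma 5 for both $H$ and $H_k$. They give $d_{\rm TV}(\nu_H,\nu_k)=O(M^{-k/2})$.

Under H4, choose $T$ with $\mathcal U_T=\mathcal W$. Uniqueness follows from Proposition 2. ∎

When there are several stable equilibria, Theorem 1 applies to each one satisfying H2–H3. It does not determine the probabilities of the different basins.

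The theorem also shows how far the steady state is from independence.

**Corollary 1 (Distance from the product measure).** *In the setting of Theorem 1, $\pi_T$ and $\mu$ are mutually contiguous as $M\to\infty$. With $\mathcal N=\mathcal N(0,\Sigma)$ and $\mathcal N_0=\mathcal N(0,\Sigma_0)$,*

$$d_{\rm TV}(\pi_T,\mu)=d_{\rm TV}(\mathcal N,\mathcal N_0)+o(1),$$

$$\mathrm{KL}(\pi_T\,\|\,\mu)=\tfrac12\big[\operatorname{Tr}(\Sigma_0^{-1}\Sigma)-N-\log\det(\Sigma_0^{-1}\Sigma)\big]+o(1).$$

**Proof.** The space $\mathcal W$ has $n^M$ points and $|\log\mu|\le CM$. A change of $t$ in total variation therefore changes $\mathrm{KL}(\,\cdot\,\|\,\mu)$ by at most $CMt$ plus the binary entropy of $t$. By Theorem 1, we may replace $\pi_T$ by $\nu_3$ in all the claims. Also, $H_3-H_1\to0$ in $\mu$-probability.

We compare the laws of $H_1$ under $\mu$ and $\mathcal N_0$ by Lindeberg replacement. The contribution of the diagonal blocks of $K$ has the same mean under both measures and has variance $O(1/M)$. The remaining part is affine in each block $\xi_m$. Its slope has $L^3$ norm $O(M^{-1/2})$ under every hybrid of the two product measures. Since first and second moments match, replacing one block changes the expectation of a test function with three bounded derivatives by $O(M^{-3/2})$. The two sequences of laws are tight, and hence have the same subsequential limits.

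The density $d\mathcal N/d\mathcal N_0$ is proportional to $e^{H_1}$. With $A$ and $\theta$ as in Lemma 5,

$$\mathbb E_{\mathcal N_0}e^{(1+\theta)H_1}=\det\big(I-(1+\theta)A\big)^{-1/2}\le C.$$

Here we used $(1+\theta)(1-\delta)<1$ and the bounds on $\operatorname{Tr}A$ and $\|A\|_{\rm HS}$.

Thus $\nu_3/\mu$ and $d\mathcal N/d\mathcal N_0$ are bounded in $L^{1+\theta}$ and have the same, almost surely positive, subsequential limits in distribution. This gives mutual contiguity. Taking expectations of $\frac12|x-1|$ and $x\log x$ gives the two formulas. ∎

**Theorem 2 (Optimality of the rate).** *For every $k\ge1$, there is a sequence of models satisfying H1–H4 with the following property. Let $\nu$ be any sequence of distributions for which $\log(\nu/\mu)$ agrees with a polynomial of degree at most $k+1$ outside a set of $\mu$-probability $o(1)$. Then*

$$\liminf_{M\to\infty}M^{k/2}\,d_{\rm TV}(\pi,\nu)>0.$$

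**Proof.** Take $n=2$ and divide the agents into $k+2$ equal groups. Let $x_i(w)$ be the average of $2w_m-1$ over group $i$, and put $H^\circ=\epsilon Mx_1\cdots x_{k+2}$. Allow only single-agent transitions, with

$$q_r(w)=\exp\big(\tfrac12[H^\circ(w^b)-H^\circ(w^a)]\big).$$

These rates are regular and positive. The point $w_m^*=\frac12$ is an equilibrium, $J=-2I$, and $\|F(w)+2\xi\|\le C\epsilon\|\xi\|$. Thus H1–H4 hold for small fixed $\epsilon>0$.

Detailed balance gives $\pi\propto\mu e^{H^\circ}$. Since $|H^\circ|\le\epsilon M(x_1^2+x_2^2)$, the normalizing constant is bounded for small $\epsilon$. Since $H^\circ\to0$ in $\mu$-probability, we have $\pi/\mu\ge c$ with $\mu$-probability tending to one.

Suppose that $M^{k/2}d_{\rm TV}(\pi,\nu)\to0$ along a subsequence. Then $M^{k/2}\log(\pi/\nu)\to0$ in $\mu$-probability along it. Take independent $W,W'\sim\mu$, and form the $2^{k+2}$ configurations that use either $W$ or $W'$ in each group. Each has law $\mu$. The alternating sum of $M^{k/2}\log(\pi/\nu)$ over these configurations must therefore tend to zero in probability.

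The alternating sum annihilates every polynomial of degree at most $k+1$, because each monomial misses a group. With probability tending to one, the sum therefore equals

$$\epsilon\prod_{i=1}^{k+2}\sqrt M\,\big(x_i(W)-x_i(W')\big).$$

This converges in distribution to a product of independent nondegenerate Gaussian variables, which is a contradiction. ∎

## 5 Application: Heterogeneous Load Balancing and Epidemics

### 5.1 Verification of H1–H4 for Power-of-$d$ Choices

Fix $d\ge2$, a buffer size $b\ge1$, and $\alpha>0$. Jobs arrive as a Poisson process of rate $\alpha M$. Each job samples $d$ servers uniformly with replacement and joins a shortest sampled queue, with ties broken uniformly. It is lost if that queue is full. Server $m$ has exponential service times with rate $s_m\in[\underline s,\overline s]\subset(0,\infty)$.

Use the tail coordinates $z_{m,i}=\sum_{a\ge i}w_{m,a}$ and $x_i=M^{-1}\sum_mz_{m,i}$. A queue moves from length $i-1$ to length $i$ at rate $\alpha\Psi(x_{i-1},x_i)$, where $\Psi(x,y)=\sum_{j=0}^{d-1}x^jy^{d-1-j}$. Thus H1 holds. The mean-field system is

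$$\dot z_{m,i}=\alpha\Psi(x_{i-1},x_i)(z_{m,i-1}-z_{m,i})-s_m(z_{m,i}-z_{m,i+1}),\qquad 1\le i\le b. \tag{20}$$

Its Jacobian has nonnegative off-diagonal entries throughout $\mathcal D$.

We extend the weighted column-sum argument used in [7] for $d=b=2$. Put $\vartheta=\underline s/(2\alpha d)$ and $p_i=1+\vartheta+\dots+\vartheta^{i-1}$. Then

$$\sum_{m,i}p_i\dot z_{m,i}=\alpha M\sum_ip_i(x_{i-1}^d-x_i^d)-\sum_{m,i}s_m\vartheta^{i-1}z_{m,i}.$$

The derivative of the right side with respect to $z_{m,i}$ is at most

$$\alpha d\,\vartheta^i-\underline s\,\vartheta^{i-1}=-\tfrac12\underline s\,\vartheta^{i-1}\le-cp_i.$$

Hence the flow and its linearization contract the norm $\sum_{m,i}p_i|u_{m,i}|$ at rate $c$. This gives a unique equilibrium and proves H2 and H4.

Averaging (20) at the equilibrium gives $(\alpha+\overline s)x_i^*\ge\alpha(x_{i-1}^*)^d$. Since $x_0^*=1$, every $x_i^*$ is bounded below. So are all the upward and downward rates, which proves H3.

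### 5.2 Verification of H1–H3 for SIS Epidemics

Let agent $m$ recover at rate $s_m\in[\underline s,\overline s]$ and become infected at rate $\lambda_m(w)=M^{-1}\sum_lc_{ml}w_l$. The contact intensities $0\le c_{ml}\le C$ are arbitrary, subject to the contact graph being strongly connected. Suppose there is an endemic equilibrium with $\min_mw_m^*\ge c$.

Condition H1 is immediate. Condition H3 holds because $\lambda_m(w^*)\ge s_mw_m^*$. The matrix $J$ has nonnegative off-diagonal entries, and the equilibrium equation gives

$$(Jw^*)_m=-\lambda_m(w^*)\,w_m^*\le-c\,w_m^*.$$

Thus $e^{Jt}w^*\le e^{-ct}w^*$, which proves H2 with $p=\infty$. Condition H4 fails because the healthy configuration is absorbing. The chain is irreducible on the other configurations, so its quasi-stationary distribution gives positive probability to each of them.

### 5.3 Total Variation Consequences

**Corollary 2.** *Fix $k\ge1$. For heterogeneous power-of-$d$ choices with any fixed $d$, finite buffer size, and arrival rate, the joint stationary distribution of all $M$ queues is within $O(M^{-k/2})$ of $\nu_k$ in total variation. For the SIS model above, the same bound holds for the quasi-stationary distribution conditioned on $\mathcal U_T$, for every fixed $T\ge T_0$.*

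**Proof.** Apply Theorem 1 using Sections 5.1 and 5.2. ∎

## 6 Conclusion

Near a linearly stable equilibrium, the steady state of a smooth heterogeneous mean-field model with irreducible agents agrees with an explicit Gibbs measure up to any prescribed power of $1/M$ in total variation. The Lyapunov equation determines the pairwise approximation. Each additional order of interaction gains a factor $M^{-1/2}$, and this gain is optimal in general. Global attraction is needed only to remove the conditioning on the basin.
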